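\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{bbm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbbm{1}}

\title[Dyadic square functions of indicator functions]{A Short Proof of the Sharp Lower Bound for Dyadic Square Functions of Indicator Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alpay and Ivanisvili that
\[
\inf_{A\subset[0,1),\ |A|=p}\|S_2(\ind_A)\|_1=\E_p\sqrt{\tau},
\]
where $S_2$ is the dyadic square function and $\tau$ is the time at which Brownian motion from $p$ leaves $(0,1)$. The lower bound and its sharpness both come from one identity: if $d_n$ are the martingale differences of $\ind_A$, then the mean of $\prod_n 1/\cosh(d_n/t)$ depends only on $|A|$ and $t$, and equals the Laplace transform of $\tau$ at $1/(2t^2)$. The argument also shows that $\|S_2(\ind_A)\|_1$ exceeds $\E_{|A|}\sqrt\tau$ by at most the mean of $\sup_n|d_n|$.
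\end{abstract}

\maketitle

\section{Introduction and the main results}

We equip $[0,1)$ with Lebesgue measure, and write $|A|$ for the measure of a Borel set and $\E f=\int_0^1 f$. For $n\ge0$ let $\mathcal D_n$ consist of the intervals $[k2^{-n},(k+1)2^{-n})$, $0\le k<2^n$, and let $\mathcal F_n$ be the $\sigma$-algebra they generate. To $f\in L^1([0,1))$ we associate
\[
f_n=\E(f\mid\mathcal F_n),\qquad d_n=f_n-f_{n-1},
\]
together with the dyadic square function and the largest jump,
\[
S_2(f)=\Big(\sum_{n\ge1}d_n^2\Big)^{1/2},\qquad S_\infty(f)=\sup_{n\ge1}|d_n|.
\]
The symbol $\E_p$ refers to a standard Brownian motion $(B_s)_{s\ge0}$ with $B_0=p\in[0,1]$, and $\tau=\inf\{s\ge0: B_s\notin(0,1)\}$. We put $p^*=\min\{p,1-p\}$.

For an indicator function, the Burkholder--Davis--Gundy inequalities bound $\|S_2(\ind_A)\|_1$ from below by a constant multiple of $|A|^*$. Alpay and Ivanisvili \cite[Theorem 1.1]{AI} found the exact bound, which is larger by a logarithmic factor.

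\begin{theorem}[Alpay--Ivanisvili]\label{thm:main}
For every $p\in[0,1]$,
\[
\inf\big\{\|S_2(\ind_A)\|_1:\ A\subset[0,1)\text{ Borel},\ |A|=p\big\}=\E_p\sqrt\tau .
\]
\end{theorem}

The purpose of this note is to give a simpler proof. We obtain both halves of Theorem~\ref{thm:main} from the following two-sided estimate.

\begin{theorem}\label{thm:two}
Every Borel set $A\subset[0,1)$ satisfies
\begin{equation}\label{eq:two}
0\le\|S_2(\ind_A)\|_1-\E_{|A|}\sqrt\tau\le\sqrt{\frac2\pi}\,\|S_\infty(\ind_A)\|_1 .
\end{equation}
\end{theorem}

Thus every set with small jumps is nearly extremal, and such sets exist for every value of the measure (Lemma~\ref{lem:small}).

The same computation gives the size of $\E_p\sqrt\tau$, with the constants found in \cite[Proposition 1.2]{AI}. This is not needed for the two theorems. Below, $G=\sum_{k\ge0}(-1)^k(2k+1)^{-2}$ is Catalan's constant and $\log$ is the natural logarithm.

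\begin{proposition}\label{prop:size}
For $p\in[0,1]$,
\begin{equation}\label{eq:formula}
\E_p\sqrt\tau=\sqrt{\frac2\pi}\int_0^p\log\cot\frac{\pi y}{2}\,dy .
\end{equation}
Consequently,
\[
\sqrt{\frac2\pi}\;p^*\log\frac1{p^*}\le\E_p\sqrt\tau\le\frac{4\sqrt2\,G}{\pi^{3/2}\log2}\;p^*\log\frac1{p^*},
\]
and neither constant can be improved.
\end{proposition}

\begin{remark}[Comparison with the original proof]
The only earlier proof of Theorem~\ref{thm:main} that we know is in \cite[Section 4]{AI}. There the lower bound rests on the Bellman function $\E_p\sqrt{q^2+\tau}$, whose three-point inequality is checked with the strong Markov property. It is proved for finite unions of dyadic intervals and then extended by approximation, with continuity in $p$ supplied by the heat equation. Sharpness is a separate argument. It uses random walks started at dyadic rationals, Donsker's theorem, the Skorokhod representation theorem, convergence and uniform integrability of exit times, and continuity of the infimum in $p$.

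The proof below treats all Borel sets and all $p$ directly. Besides calculus, it uses only the convergence of bounded martingales, Tonelli's theorem, and one application of optional stopping. The results of \cite{AI} on the variation $S_1$ are independent of Theorem~\ref{thm:main}, and we do not discuss them.
\end{remark}

\begin{remark}[Sources of the ideas]
The martingale $e^{\lambda f_n}/\prod_{k\le n}\cosh(\lambda d_k)$ is classical. For simple random walk it is Wald's martingale. Combined with $\cosh y\le e^{y^2/2}$, it gives Rubin's proof of the Chang--Wilson--Wolff inequality; see \cite[Theorem 3.1]{CWW} and \cite{Pipher}. The integral representation \eqref{eq:root} of the square root is also standard. The idea of approaching the infimum by walks with small steps is from \cite{AI}. For $\varepsilon=1$, the walk in Lemma~\ref{lem:small} and its convergence argument are those of Ar\i kan's polarization of the erasure channel \cite{Arikan}. Our observation is that for an indicator function the symmetrized Wald martingale yields an exact identity, which can be integrated in the parameter to give both sides of \eqref{eq:two}.
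\end{remark}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:two}}

Fix a Borel set $A\subset[0,1)$, and let $p=|A|$ and $f=\ind_A$. For $t>0$ define a function on $[0,1)$, with values in $[0,1]$, by
\[
\Pi(t)=\prod_{n\ge1}\frac1{\cosh(d_n/t)} .
\]

\begin{lemma}\label{lem:identity}
For every $t>0$,
\[
\E\,\Pi(t)=\frac{\cosh\big((p-\frac12)/t\big)}{\cosh\big(1/(2t)\big)}=\E_p\,e^{-\tau/(2t^2)} .
\]
\end{lemma}

\begin{proof}
Put
\[
M_n=\frac{\cosh\big((f_n-\frac12)/t\big)}{\prod_{k=1}^n\cosh(d_k/t)},\qquad n\ge0 .
\]
On an interval $I\in\mathcal D_{n-1}$, both $M_{n-1}$ and $u=(f_{n-1}-\frac12)/t$ are constant, while $d_n/t$ takes opposite values $\pm v$ on the two halves of $I$. The average of $M_n/M_{n-1}$ over $I$ is therefore
\[
\frac{\cosh(u+v)+\cosh(u-v)}{2\cosh u\,\cosh v}=1 .
\]
Hence $\E M_n=M_0=\cosh((p-\frac12)/t)$. We have $|f_n-\frac12|\le\frac12$, and $|f_n-\frac12|\to\frac12$ a.e.\ because $f_n\to\ind_A$ a.e. So $M_n$ converges boundedly to $\cosh(1/(2t))\,\Pi(t)$, which gives the first equality.

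The second equality is well known and is proved in the same way. Since $e^{\pm B_s/t-s/(2t^2)}$ are martingales, so is $\cosh((B_s-\frac12)/t)\,e^{-s/(2t^2)}$. Stopped at the a.s.\ finite time $\tau$, this martingale is bounded. It starts at $\cosh((p-\frac12)/t)$ and ends at $\cosh(1/(2t))\,e^{-\tau/(2t^2)}$, so optional stopping completes the proof.
\end{proof}

To pass from exponentials to square roots we use
\begin{equation}\label{eq:root}
\int_0^\infty\big(1-e^{-s^2/(2t^2)}\big)\,dt=\sqrt{\frac\pi2}\;s,\qquad s\ge0 .
\end{equation}
Indeed, for $s>0$ the substitution $u=s/t$ and an integration by parts turn the left side into $s\int_0^\infty e^{-u^2/2}\,du$.

\begin{lemma}\label{lem:numerical}
Let $(a_n)$ be a real sequence with $s=(\sum_n a_n^2)^{1/2}<\infty$, and let $\delta=\sup_n|a_n|$. Then
\[
\sqrt{\frac\pi2}\;s-\delta\le\int_0^\infty\Big(1-\prod_n\frac1{\cosh(a_n/t)}\Big)\,dt\le\sqrt{\frac\pi2}\;s .
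\]
\end{lemma}

\begin{proof}
Comparison of Taylor series gives $1+y^2/2\le\cosh y\le e^{y^2/2}$. Together with $\log(1+u)\ge u/(1+u)$ for $u\ge0$, this yields
\[
\frac{a_n^2}{2(t+\delta)^2}\le\frac{a_n^2}{2t^2+a_n^2}\le\log\cosh\frac{a_n}{t}\le\frac{a_n^2}{2t^2}.
\]
Summing over $n$ and exponentiating, we get
\[
1-e^{-s^2/(2(t+\delta)^2)}\le1-\prod_n\frac1{\cosh(a_n/t)}\le1-e^{-s^2/(2t^2)} .
\]
Now integrate over $t>0$. The right side gives \eqref{eq:root}. The left side gives the same integral with the range $0<t<\delta$ removed, and that range contributes at most $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By orthogonality $\E S_2(f)^2=p(1-p)$, so $S_2(f)$ is integrable and finite a.e. Set
\[
R=\sqrt{\frac2\pi}\int_0^\infty\big(1-\Pi(t)\big)\,dt .
\]
Tonelli's theorem, Lemma~\ref{lem:identity} and \eqref{eq:root} show that
\begin{equation}\label{eq:ER}
\E R=\sqrt{\frac2\pi}\int_0^\infty\E_p\big(1-e^{-\tau/(2t^2)}\big)\,dt=\E_p\sqrt\tau .
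\end{equation}
Lemma~\ref{lem:numerical}, applied to $a_n=d_n(x)$, gives
\[
0\le S_2(f)-R\le\sqrt{\frac2\pi}\,S_\infty(f)\qquad\text{a.e.}
\]
Taking expectations proves \eqref{eq:two}.
\end{proof}

It remains to produce sets with small jumps.

\begin{lemma}\label{lem:small}
For every $p\in[0,1]$ and $\varepsilon\in(0,1]$ there is a Borel set $A\subset[0,1)$ with $|A|=p$ and $S_\infty(\ind_A)\le\varepsilon$.
\end{lemma}

\begin{proof}
Let $r_n$ equal $1$ on the left half and $-1$ on the right half of each interval of $\mathcal D_{n-1}$. Define
\[
g_0=p,\qquad g_n=g_{n-1}+\varepsilon\,g_{n-1}(1-g_{n-1})\,r_n .
\]
This is a dyadic martingale. It stays in $[0,1]$, since $y(1-y)\le\min\{y,1-y\}$ on $[0,1]$. Hence it converges a.e.\ to a Borel function $g$, and $g_n=\E(g\mid\mathcal F_n)$. Moreover,
\[
\varepsilon\,g(1-g)=\lim_{n\to\infty}|g_n-g_{n-1}|=0\qquad\text{a.e.}
\]
Thus $g=\ind_A$ a.e.\ for $A=\{g=1\}$. Finally, $|A|=g_0=p$ and $|g_n-g_{n-1}|\le\varepsilon$ for all $n$.
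\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality in \eqref{eq:two} shows that the infimum is at least $\E_p\sqrt\tau$. The second, applied to the sets of Lemma~\ref{lem:small}, shows that it is at most $\E_p\sqrt\tau+\varepsilon$ for every $\varepsilon\in(0,1]$.
\end{proof}

\begin{remark}
For $0<p<1$ the infimum is not attained. Indeed, $S_2(f)>0$ on a set of positive measure, and a.e.\ on that set $R<S_2(f)$, because $\cosh y<e^{y^2/2}$ for $y\ne0$.
\end{remark}

\begin{remark}[Other exponents]
Lemma~\ref{lem:identity} also gives
\begin{equation}\label{eq:alpha}
\inf_{|A|=p}\|S_2(\ind_A)\|_\alpha^\alpha=\E_p\,\tau^{\alpha/2},\qquad0<\alpha\le2 .
\end{equation}
In \cite[Remark 4.5]{AI} the lower bound in \eqref{eq:alpha} is proved and its sharpness is indicated.

Let $\sigma_1,\sigma_2,\dots$ be independent copies of the exit time from $(-1,1)$ of Brownian motion started at $0$, independent also of $x\in[0,1)$. By scaling, the Brownian part of Lemma~\ref{lem:identity} gives $\E e^{-\lambda^2\sigma_n/2}=1/\cosh\lambda$, so $\sigma_n$ has mean $1$ and variance $2/3$. Put $\Theta=\sum_n d_n^2\sigma_n$. Then $\E(e^{-\Theta/(2t^2)}\mid x)=\Pi(t)$, so $\Theta$ and $\tau$ have the same Laplace transform and hence the same law.

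Given $x$, the variable $\Theta$ has mean $S_2(f)^2$ and variance $\frac23\sum_nd_n^4$. Jensen's inequality therefore gives $\E\,\phi(S_2(f)^2)\ge\E_p\,\phi(\tau)$ for every concave $\phi:[0,\infty)\to[0,\infty)$, and in particular for $\phi(u)=u^{\alpha/2}$. For the sets of Lemma~\ref{lem:small} we have $\E(\Theta-S_2(f)^2)^2\le\frac23\varepsilon^2p(1-p)\le\varepsilon^2$. Since $|u^{\alpha/2}-v^{\alpha/2}|\le|u-v|^{\alpha/2}$, these sets satisfy $\E S_2(f)^\alpha\le\E_p\tau^{\alpha/2}+\varepsilon^{\alpha/2}$. This proves \eqref{eq:alpha}.

The equality in law of $\Theta$ and $\tau$ is what a Skorokhod embedding of $(f_n)$ would provide. For the classical use of such embeddings in square function inequalities, see Gordon \cite{Gordon} and Davis \cite{Davis}.
\end{remark}

\section{Proof of Proposition \ref{prop:size}}

Write $U(p)=\E_p\sqrt\tau$ and $c=\sqrt{2/\pi}$. By \eqref{eq:ER} and Lemma~\ref{lem:identity}, with $\lambda=1/t$,
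\[
U(p)=c\int_0^\infty\Big(1-\frac{\cosh(\lambda(p-\frac12))}{\cosh(\lambda/2)}\Big)\frac{d\lambda}{\lambda^2}.
\]
The integrand lies between $0$ and $\min\{1/8,\lambda^{-2}\}$, so $U$ is continuous on $[0,1]$. Also $U(0)=0$ and $U(p)=U(1-p)$. The first two $p$-derivatives of the integrand are at most $2e^{-\lambda p^*}$ in absolute value, so for $0<p<1$ we may differentiate under the integral sign. Substituting $u=e^\lambda$ and using Euler's beta integral, we find
\[
U''(p)=-c\int_{-\infty}^\infty\frac{e^{\lambda(p-1/2)}}{2\cosh(\lambda/2)}\,d\lambda
=-c\int_0^\infty\frac{u^{p-1}}{1+u}\,du=-\frac{c\,\pi}{\sin\pi p}.
\]
Since $U'(\frac12)=0$, it follows that $U'(p)=c\log\cot(\pi p/2)$. This proves \eqref{eq:formula}.

For the constants we follow the convexity argument of \cite[Lemma 4.7]{AI}. By symmetry it suffices to consider $0\le p\le\frac12$. Let $h(p)=p\log(1/p)$, with $h(0)=0$. From \eqref{eq:formula} and $G=\int_0^{\pi/4}\log\cot\theta\,d\theta$ we get
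\[
C:=\frac{U(1/2)}{h(1/2)}=\frac{4\sqrt2\,G}{\pi^{3/2}\log2}.
\]
Here $C>\sqrt{\pi/2}>c$, because $8G>64/9>7>\pi^2\log2$. As $2p\le\sin\pi p\le\pi p$, on $(0,\frac12]$ we have
\[
c\le\frac{U''(p)}{h''(p)}=\frac{c\,\pi p}{\sin\pi p}\le\sqrt{\frac\pi2}<C,\qquad h''(p)=-\frac1p<0 .
\]
Thus $U-ch$ is concave on $[0,\frac12]$ and nonnegative at both endpoints, while $U-Ch$ is convex and vanishes at both endpoints. Hence $ch\le U\le Ch$. The upper bound is an equality at $p=\frac12$. The lower constant is optimal by l'H\^opital's rule, since $U'(p)/h'(p)\to c$ as $p\downarrow0$. \qed

\begin{thebibliography}{9}

\bibitem{AI}
N.~Alpay and P.~Ivanisvili, \emph{Sharp lower bounds for dyadic square functions of indicator functions of sets}, arXiv:2502.16045.

\bibitem{Arikan}
E.~Ar\i kan, \emph{Channel polarization: a method for constructing capacity-achieving codes for symmetric binary-input memoryless channels}, IEEE Trans. Inform. Theory \textbf{55} (2009), 3051--3073.

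\bibitem{CWW}
S.-Y.~A. Chang, J.~M. Wilson and T.~H. Wolff, \emph{Some weighted norm inequalities concerning the Schr\"odinger operators}, Comment. Math. Helv. \textbf{60} (1985), 217--246.

\bibitem{Davis}
B.~Davis, \emph{On the $L^p$ norms of stochastic integrals and other martingales}, Duke Math. J. \textbf{43} (1976), 697--704.

\bibitem{Gordon}
L.~Gordon, \emph{An equivalent to the martingale square function inequality}, Ann. Math. Statist. \textbf{43} (1972), 1927--1934.

\bibitem{Pipher}
J.~Pipher, \emph{A martingale inequality related to exponential square integrability}, Proc. Amer. Math. Soc. \textbf{118} (1993), 541--546.

\end{thebibliography}

\end{document}
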